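# The circular law for doubly stochastic variance profiles: a counterexample and the critical exponent 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the $n\times n$ matrix with entries $\sqrt{S_{ij}}\,\xi_{ij}$, where the $\xi_{ij}$ are iid with mean zero and unit variance, and $S$ is doubly stochastic with largest entry $1/W$. A problem in Tikhomirov's ICM survey asks whether the circular law holds whenever $W$ grows like a power of $n$. We show that the answer is no. If the entries have an atom at zero and $W=o((n/\log n)^{1/3})$, there are profiles for which the spectral measure collapses to the origin. Conversely, we prove the circular law for every profile with $W/n^{1/3}\to\infty$ and every entry law with a nonzero absolutely continuous part, whatever its atoms. For this class of laws, the critical exponent is therefore $1/3$. The counterexample is built from the block cyclic linearization of a matrix product.

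## 1. Introduction and Background Material

We study the eigenvalues of non-Hermitian random matrices whose entries are independent but have different variances.

**Definition 1.1** (Random matrix with a profile). A *profile* is an $n\times n$ nonnegative matrix $S$ whose row and column sums all equal one. Its *width* is $W:=1/\max_{i,j}S_{ij}$, so that $1\le W\le n$. Let $\xi$ be a real or complex random variable with $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$. The random matrix with profile $S$ and entry variable $\xi$ is
$$X=\big(\sqrt{S_{ij}}\,\xi_{ij}\big)_{i,j=1}^n,$$
where the $\xi_{ij}$ are independent copies of $\xi$.

The profile depends on $n$, while $\xi$ is fixed. Write $\mu_X=\frac1n\sum_k\delta_{\lambda_k(X)}$ for the empirical measure of the eigenvalues, and $\mu_{\rm circ}$ for the uniform probability measure on the unit disk. For the flat profile, the law of $\xi$ has no effect on the limit.

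**Theorem 1.2** (Circular law; [TV]). *If $S_{ij}=1/n$ for all $i,j$, then $\mu_X\to\mu_{\rm circ}$ weakly almost surely.*

### 1.1. Sparse Profiles

Cook, Hachem, Najim and Renfrew [CHNR] extended the circular law to profiles with $W$ of order $n$, under a further moment assumption. The following question concerns much sparser profiles.

**Problem 1.3** (Problem 9 from [Ti1]). Suppose that $W\ge n^a$ for a fixed $a>0$. Must $\mu_X$ converge to $\mu_{\rm circ}$?

Positive answers have come in two forms. The first restricts the profile to a band or block band shape [JJLO, Ti2, H2, H3], and in several cases allows discrete entries. The second allows any profile but restricts the law. Han [H1] treated Gaussian entries for $a>5/6$, and subgaussian entries with bounded density for larger $a$. Recently Han and Song [HS, Theorem 1.1] used a second moment method to prove the circular law whenever $W\to\infty$, provided the Lévy concentration function of $\xi$ satisfies a Dini-type condition. Regularity assumptions of this kind exclude atoms. Theorem 1.2 might suggest that they are only technical.

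### 1.2. Products and Their Linearizations

Coston and O'Rourke [CO], following [BJW, OS], study a product $M_1\cdots M_m$ of independent matrices through the block matrix
$$\mathcal M(M_1,\dots,M_m):=\begin{pmatrix}0&M_1&&\\&\ddots&\ddots&\\&&0&M_{m-1}\\M_m&&&0\end{pmatrix}.\tag{1.1}$$
If the factors are normalized $W\times W$ iid matrices, this is a random matrix with a profile of width $W$.

We use the correspondence in the opposite direction. A product vanishes when one factor does, so a single block of (1.1) can control the entire spectrum. An iid block vanishes with probability $\mathbb P(\xi=0)^{W^2}$, which is useful only when $W=O(\sqrt{\log n})$. We will instead realize the last factor as the transfer matrix of a network with $O(W^3\log n)$ vertices, and this factor will vanish with high probability.

## 2. Main Results

### 2.1. The Critical Width

Our first result answers Problem 1.3 in the negative. Set
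$$p_n:=\mathbb P\big(|\xi|\le e^{-n^2}\big)\ge\mathbb P(\xi=0).$$

**Theorem 2.1** (Failure of the circular law). *Let $W=W_n\ge2$ be integers with $W^3\log n=o(np_n)$. For all large $n$, there is a profile with entries in $\{0,1/W\}$ such that $\mu_X\to\delta_0$ weakly almost surely.*

For example, the theorem applies to $\xi$ uniform on $\{0,\pm\sqrt{3/2}\}$ and any $W=o((n/\log n)^{1/3})$.

For the converse, we need only a small part of the law to be continuous.

**Assumption 2.2.** There are $\varepsilon,\gamma\in(0,1)$ and a compactly supported probability measure $\nu$ on $\mathbb C$ such that the law of $\xi$ dominates $\varepsilon\nu$ and
$$C_\nu:=\sup_{w\in\mathbb C}\int|x-w|^{-\gamma}\,d\nu(x)<\infty.$$

This holds whenever the law has a nonzero absolutely continuous part with respect to Lebesgue measure on $\mathbb R$ or on $\mathbb C$. Indeed, restrict that part to a bounded set on which its density is bounded, and take $\gamma=1/2$.

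**Theorem 2.3** (Circular law above the critical width). *Suppose $\xi$ satisfies Assumption 2.2. For every sequence of profiles with $W/n^{1/3}\to\infty$, we have $\mu_X\to\mu_{\rm circ}$ weakly in probability.*

**Corollary 2.4.** *Suppose $\xi$ satisfies Assumption 2.2 and $p_n=n^{-o(1)}$. Then the answer to Problem 1.3 is yes for $a>1/3$ and no for $a<1/3$.*

The corollary covers a normalized product of a Gaussian variable and an independent nondegenerate $\{0,1\}$-valued variable. It also covers some laws with a density, such as a bounded symmetric law with $\mathbb P(|\xi|\le t)=1/\log\log(1/t)$ for small $t$. Hence absolute continuity alone cannot replace the condition in [HS, Theorem 1.1]. Theorem 2.3 uses no moment beyond the second, and no symmetry or connectivity of the profile.

Two questions remain open here. For laws with an atom at zero, our bounds on the critical width differ by a factor $(\log n)^{1/3}$. Also, Theorem 2.3 does not cover purely atomic laws, and neither theorem applies to symmetric $\pm1$ entries.

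### 2.2. Outline and Overview

To prove Theorem 2.1, we replace each entry of the last block in (1.1) by a chain of cliques joined by single edges. Goel, Kapralov and Khanna [GKK] used similar chains to show that random sampling can destroy all perfect matchings of a regular bipartite graph.

The proof of Theorem 2.3 shows that this loss of directed cycles is the obstruction to be excluded. Let $\mathcal E$ be the set of entries drawn from $\nu$. Using these entries, we compare $|\det(X-z)|^2$ with a weighted sum of squared minors, whose weights are bounded below on $\mathcal E$. Such sums concentrate strongly enough for a union bound over the weights, and their conditional means are bounded below by permanents. The permanents have the expected size if $\mathcal E$ carries its share of the important cuts of the profile. A cut of mass comparable to $W$ fails with probability $e^{-cW^2}$, while the entropy of cuts has leading term $n/W$. This gives the condition $W^3/n\to\infty$.

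Comparing a random determinant with its second moment is an established idea; see [B, FRZ] and, for the circular law, [HS]. Our argument does not use the results of those papers.

Section 3 collects tools, and Section 4 proves Theorem 2.1. Section 5 reduces Theorem 2.3 to three propositions, which are proved in Sections 6–8 and Appendix A. Appendix B contains the lemmas on cuts.

## 3. Preliminary Tools and Notation

### 3.1. Notation

An event holds *with high probability* if its probability is $1-o(1)$. All $o(\cdot)$ terms are deterministic. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms, so that $\mathbb E\|X\|_2^2=n$. The submatrix of $M$ with rows $R$ and columns $Q$ is $M_{R,Q}$. We put $x(I)=\sum_{i\in I}x_i$ and $g^\pm=\max(\pm g,0)$. For $B\subset[n]^2$, the *mass* of $B$ is $S(B)=\sum_{(i,j)\in B}S_{ij}$, and $S^B$ is $S$ with the entries in $B$ set to zero.

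Let $U(z)=(|z|^2-1)/2$ for $|z|\le1$ and $U(z)=\log|z|$ otherwise. Then $U$ is $1$-Lipschitz, $\Delta U=2\pi\mu_{\rm circ}$, and
$$e^{2U(z)}=\max_{c\ge0}\,(|z|^2+c)e^{-c}.\tag{3.1}$$

Given $z_0\in\mathbb C$, let $\langle g\rangle_\rho$ be the average of $g$ over the circle $|z-z_0|=\rho$. For $p(z)=c\prod_k(z-\lambda_k)$, Jensen's formula reads
$$\langle\log|p|\rangle_\rho=\log|c|+\sum_k\log\max(|\lambda_k-z_0|,\rho).\tag{3.2}$$
If $|z-z_0|\le\rho^2$, then $|z-\lambda_k|\le(1+\rho)\max(|\lambda_k-z_0|,\rho)$. Thus, for such $z$ and $\deg p\le n$,
$$\log|p(z)|\le\langle\log|p|\rangle_\rho+\rho n.\tag{3.3}$$

### 3.2. Linearization

Block Gaussian elimination in (1.1) gives the following form of [CO, Proposition 3.1]:
$$\det\big(z-\mathcal M(M_1,\dots,M_m)\big)=\det(z^m-M_1\cdots M_m).\tag{3.4}$$

### 3.3. Weighted Minors

Put $f(z)=\det(X-z)$. For $|I|=|J|$, let $f_{IJ}(z)$ be the determinant of $X-z$ with rows $I$ and columns $J$ deleted. Empty determinants and permanents equal one. For $a,b\in(0,\infty)^n$, define
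$$D_z(a,b):=\sum_{|I|=|J|}\ \prod_{i\in I}a_i\prod_{j\in J}b_j\,|f_{IJ}(z)|^2\ \ge\ |f(z)|^2.$$
This is increasing in each weight. With $\widetilde Y_{ij}=(X-z)_{ij}/\sqrt{a_ib_j}$, the Cauchy–Binet formula gives
$$D_z(a,b)=\Big(\prod_i a_ib_i\Big)\det(\mathrm{Id}+\widetilde Y\widetilde Y^*).\tag{3.5}$$
If $G=(X-z)^{-1}$ exists, factoring out $|\det\widetilde Y|^2$ and using $1+s\le e^s$ yields
$$D_z(a,b)\le|f(z)|^2\exp\Big(\sum_{i,j}a_ib_j|G_{ji}|^2\Big).\tag{3.6}$$

### 3.4. Useful Inequalities

**Lemma 3.1** (Theorem VIII.1.5 from [Bh]). *The eigenvalues of two $n\times n$ matrices $A,A'$ can be paired so that each pair is at distance at most $4(\|A\|+\|A'\|)^{1-1/n}\|A-A'\|^{1/n}$.*

**Lemma 3.2** (Talagrand; Theorem 2.1.13 from [T]). *Let $F$ be a convex $L$-Lipschitz function of independent complex random variables bounded in modulus by $\tau$. Then $\mathbb P(|F-\mathbb EF|>s)\le C\exp(-cs^2/(\tau L)^2)$, with absolute constants $C,c>0$.*

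**Lemma 3.3** (Brégman [Br]). *A square $0/1$ matrix with positive row sums $k_i$ has permanent at most $\prod_i(k_i!)^{1/k_i}$.*

**Lemma 3.4** (Gurvits's form of Schrijver's inequality; [G, GS]). *Let $A$ be nonnegative, and let $P$ be doubly stochastic with support contained in that of $A$. Then*
$$\log\operatorname{per}A\ge\sum_{i,j}\Big(P_{ij}\log\frac{A_{ij}}{P_{ij}}+(1-P_{ij})\log(1-P_{ij})\Big).$$

## 4. Proof of Theorem 2.1

Let $L=\lceil4\log n/p_n\rceil$, so that $W^3L=o(n)$. Write
$$n=mW+W^3(L-1)+n',\qquad W\le n'<2W.$$
Then $mW=n-o(n)$. We build a directed graph on $n$ vertices from three parts.

1. Take layers $V_1,\dots,V_m$ of $W$ vertices each, with all edges from $V_k$ to $V_{k+1}$ for $k<m$. Let $V$ be their union.
2. For each $(u,v)\in V_m\times V_1$, take $L-1$ new sets of $W$ vertices, with marked vertices $q_1,\dots,q_{L-1}$. Inside each set, include all directed edges and loops except the loop at the marked vertex. Add the $L$ edges $u\to q_1\to\dots\to q_{L-1}\to v$, which we call the *links* of $(u,v)$.
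3. On the remaining vertices, identified with $\mathbb Z/n'\mathbb Z$, include the edges $i\to i+s$ for $0\le s<W$.

Every vertex has in-degree and out-degree $W$. Let $S$ be the adjacency matrix divided by $W$.

Call a link $(i,j)$ *broken* if $|\xi_{ij}|\le e^{-n^2}$. The probability that some pair $(u,v)$ has no broken link is at most $W^2(1-p_n)^L\le n^{-2}$. Moreover, $\mathbb P(\|X\|_2>n^2)\le n^{-3}$. By the Borel–Cantelli lemma, almost surely neither event occurs for large $n$.

Let $X'$ be $X$ with the entries at broken links set to zero, and put $M_k=X_{V_k,V_{k+1}}$. For large $|z|$, define
$$T(z)=X'_{V_m,V^c}\,(z-X'_{V^c,V^c})^{-1}\,X'_{V^c,V_1}.$$
The Schur complement of $z-X'$ on $V$ is $z-\mathcal M(M_1,\dots,M_{m-1},T(z))$. By (3.4),
$$\det(z-X')=\det(z-X'_{V^c,V^c})\,\det\big(z^m-M_1\cdots M_{m-1}T(z)\big).$$

The Neumann series expresses $T(z)_{uv}$ as a sum over walks from $u$ to $v$ whose interior vertices lie outside $V$. Each such walk uses every link of $(u,v)$, including a broken one. Hence $T(z)=0$, and the last determinant equals $z^{mW}$.

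It follows that $X'$ has at least $n-o(n)$ zero eigenvalues. Since $\|X\|,\|X'\|\le n^2$ and $\|X-X'\|\le\sqrt n\,e^{-n^2}$, Lemma 3.1 shows that $n-o(n)$ eigenvalues of $X$ have modulus $O(n^2e^{-n})$. ∎

## 5. Reductions

From now on, the hypotheses of Theorem 2.3 are in force. It suffices to prove the following estimate.

**Theorem 5.1.** *There is a constant $C_*$, depending only on $\gamma$, such that for every fixed $z_0\ne0$ and $\rho\in(0,1)$, with high probability*
$$\big|\tfrac1n\langle\log|f|\rangle_\rho-U(z_0)\big|\le C_*\rho.$$

*Proof of Theorem 2.3.* By (3.2), the first term equals
$$U_{n,\rho}(z_0):=\int\log\max(|\lambda-z_0|,\rho)\,d\mu_X(\lambda).$$
Schur's inequality gives $\mathbb E\int|\lambda|^2d\mu_X\le1$. Hence $U_{n,\rho}(z_0)$ is bounded in $L^2(\mathbb P)$, locally uniformly in $z_0$, and Theorem 5.1 implies
$$\limsup_n\mathbb E|U_{n,\rho}(z_0)-U(z_0)|\le C_*\rho.$$

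For $\varphi\in C_c^\infty(\mathbb C)$, we have $\frac1{2\pi}\int\Delta\varphi\,U_{n,\rho}=\int\varphi_\rho\,d\mu_X$, where $\varphi_\rho(\lambda)$ is the average of $\varphi$ over the circle of radius $\rho$ about $\lambda$. Since $\|\varphi_\rho-\varphi\|_\infty=O_\varphi(\rho)$, dominated convergence gives
$$\limsup_n\mathbb E\Big|\int\varphi\,d\mu_X-\int\varphi\,d\mu_{\rm circ}\Big|=O_\varphi(\rho).$$
Letting $\rho\to0$ proves vague convergence in probability. The limit is a probability measure, so the convergence is weak. ∎

Fix $z_0$ and $\rho$. Implicit constants may now depend on them and on the law of $\xi$.

Write the law of $\xi$ as $\varepsilon\nu+(1-\varepsilon)\nu'$. Generate $X$ by first choosing a set $\mathcal E\subset[n]^2$ that contains each pair independently with probability $\varepsilon$. Then draw the $\xi_{ij}$ independently, from $\nu$ on $\mathcal E$ and from $\nu'$ elsewhere. Define the convex compact set
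$$\mathcal A:=\big\{(x,y)\in[-2n^2,2n^2]^{2n}:\ e^{x_i+y_j}\ge S_{ij}\text{ for all }(i,j)\in\mathcal E\big\}.$$

For $K>0$ and a real vector $h=(h_{IJ})$, indexed by the pairs with $f_{IJ}\not\equiv0$, put
$$\Psi(K,h):=\min_{(x,y)\in\mathcal A}\ \log\sum_{I,J}K^{|I|}\exp\big(x(I)+y(J)+h_{IJ}\big).$$
The expression being minimized is jointly convex in $(\log K,h,x,y)$. Therefore $\Psi$ is convex in $(\log K,h)$. Set $\bar h_{IJ}=\langle\log|f_{IJ}|^2\rangle_\rho$. Jensen's inequality gives
$$\Psi(K,\bar h)\le\Big\langle\min_{(x,y)\in\mathcal A}\log D_z(Ke^x,e^y)\Big\rangle_\rho.\tag{5.1}$$

We estimate $\Psi(K,\bar h)$ at three values of $K$. Let $\theta=n^{-6/\gamma}$ and $K_0=\theta^2/n^2$.

**Proposition 5.2.** *With high probability, $\Psi(K_0,\bar h)\le2\langle\log|f|\rangle_\rho+o(n)$.*

**Proposition 5.3.** *With high probability, $\Psi(W^{1/4},\bar h)\ge2nU(z_0)-2\rho n-o(n)$.*

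**Proposition 5.4.** *With high probability, $\Psi(W^{1/2},\bar h)\le2nU(z_0)+2\rho n+o(n)$.*

*Proof of Theorem 5.1.* The term $I=J=\emptyset$ shows that $2\langle\log|f|\rangle_\rho\le\Psi(W^{1/2},\bar h)$. Proposition 5.4 thus gives the upper bound.

For the lower bound, let $\kappa=\log(W^{1/4}/K_0)/\log W^{1/4}$. As $W\ge n^{1/3}$ for large $n$, this is bounded in terms of $\gamma$. Convexity in $\log K$ and Propositions 5.3 and 5.4 give
$$\Psi(K_0,\bar h)\ge(1+\kappa)\Psi(W^{1/4},\bar h)-\kappa\Psi(W^{1/2},\bar h)\ge2nU(z_0)-(2+4\kappa)\rho n-o(n).$$
Now apply Proposition 5.2. ∎

## 6. Proof of Proposition 5.2

The first lemma constructs weights for a matrix that stays invertible under small perturbations. It is a variant of the comparison between the structured singular value and its diagonal scaling bound in control theory; compare [M].

**Lemma 6.1.** *Let $r_{ij}>0$, and suppose that $Y+\Delta$ is invertible for every complex matrix $\Delta$ with $|\Delta_{ij}|\le r_{ij}$ for all $i,j$. Then there are $x,y\in\mathbb R^n$ such that, for all $i,j$,*
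$$e^{x_i+y_j}\ge r_{ij}^2/4\qquad\text{and}\qquad e^{x_i+y_j}|(Y^{-1})_{ji}|^2\le1.$$

*Proof.* Let $G=(Y+\Delta)^{-1}$, and let $d(j,i)$ be the average of $\log|G_{ji}|$ over the torus $|\Delta_{kl}|=r_{kl}$, $k,l\in[n]$. It is finite, because $G_{ji}$ is a ratio of nonzero polynomials in $\Delta$. Since $G_{ji}$ is holomorphic near the closed polydisk, subharmonicity gives $\log|(Y^{-1})_{ji}|\le d(j,i)$.

As a function of the single variable $w=\Delta_{kl}/r_{kl}$, we can write
$$G_{ji}=\frac{a_0+a_1w}{b_0+b_1w},\qquad -r_{kl}G_{jk}G_{li}=\partial_wG_{ji}=\frac{a_1b_0-a_0b_1}{(b_0+b_1w)^2}.$$
The mean of $\log|a_0+a_1w|$ on the unit circle is $\log\max(|a_0|,|a_1|)$, and
$$|a_1b_0-a_0b_1|\le2\max(|a_0|,|a_1|)\max(|b_0|,|b_1|).$$
Averaging over $w$ and then over the other variables, we obtain
$$d(j,k)+d(l,i)+\log(r_{kl}/2)\le d(j,i)\qquad\text{for all }i,j,k,l.$$

Set $x_k=-2d(1,k)$ and $y_l=2\min_i\,(d(1,i)-d(l,i))$. The last display with $j=1$ gives $x_k+y_l\ge2\log(r_{kl}/2)$. The definition of $y_l$ gives $x_i+y_l\le-2d(l,i)$. ∎

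The next lemma is the only place where continuity of $\nu$ enters. For $\alpha\subset\mathcal E$, let $\partial^\alpha$ denote differentiation once in each $\xi_{ij}$ with $(i,j)\in\alpha$.

**Lemma 6.2.** *Let $z$ be uniform on $|z-z_0|=\rho$ and independent of $(X,\mathcal E)$. With probability $1-O(n^{-4})$,*
$$\sum_{\emptyset\ne\alpha\subset\mathcal E}(2\theta)^{|\alpha|}|\partial^\alpha f(z)|\le\tfrac12|f(z)|.\tag{6.1}$$

*Proof.* Let $p$ be a nonzero polynomial in independent variables of law $\nu$, affine in each variable. Since $\nu$ has no atoms, $p\ne0$ almost surely. We claim that
$$\mathbb E|\partial^\alpha p/p|^\gamma\le C_\nu^{|\alpha|}.$$
We may assume that $\partial^\alpha p\not\equiv0$. Choose a variable $\zeta$ in $\alpha$ and write $p=p_0+\zeta p_1$. The ratio $\partial^\alpha p/p_1$ does not depend on $\zeta$, and $\mathbb E_\zeta|p_1/p|^\gamma\le C_\nu$. The claim follows by induction, applied to $p_1$.

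Now condition on $z$, on $\mathcal E$, and on the entries outside $\mathcal E$. Almost surely $f(z)\ne0$, so the claim applies to $f(z)$. By subadditivity of $s\mapsto s^\gamma$, the left side of (6.1) divided by $|f(z)|$ has $\gamma$-th moment at most
$$\big(1+C_\nu(2\theta)^\gamma\big)^{n^2}-1=O(n^{-4}).$$
Markov's inequality finishes the proof. ∎

*Proof of Proposition 5.2.* With high probability $\|X\|_2\le n$, and we work on this event. Factoring $f$ and using Minkowski's inequality gives
$$\langle(\log|f|)^2\rangle_\rho^{1/2}=O(n\log n).\tag{6.2}$$
Call a point $z$ of the circle *good* if (6.1) holds and $|f(z)|\ge e^{-n^2/2}$. By Lemma 6.2, (6.2) and Markov's inequality, with high probability the other points have normalized measure at most $1/n$.

Let $z$ be good, and put
$$r_{ij}=2\theta\max\big(\sqrt{S_{ij}}\,\mathbf 1_{(i,j)\in\mathcal E},\ e^{-n^2}\big).$$
If $|\Delta_{ij}|\le r_{ij}$, write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is supported on $\mathcal E$, $|\Delta'_{ij}|\le2\theta\sqrt{S_{ij}}$, and $|\Delta''_{ij}|\le e^{-n^2}$. Taylor's formula and (6.1) give $|\det(X-z+\Delta')|\ge|f(z)|/2$. Adding $\Delta''$ changes the determinant by at most $e^{-n^2+O(n\log n)}$. Hence Lemma 6.1 applies to $X-z$.

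After subtracting $2\log\theta$ from each $x_i$, the lemma provides $x,y$ with
$$e^{x_i+y_j}\ge\max\big(S_{ij}\mathbf 1_{(i,j)\in\mathcal E},\ e^{-2n^2}\big),\qquad K_0e^{x_i+y_j}|G_{ji}|^2\le n^{-2},$$
where $G=(X-z)^{-1}$. Shift $x$ and $y$ in opposite directions so that $\min_jy_j=0$. Then $x_i\ge-2n^2$ for all $i$. Replace $x_i$ by $\min(x_i,0)$ and $y_j$ by $\min(y_j,2n^2)$. Any sum $x_i+y_j$ that changes is still nonnegative, so now $(x,y)\in\mathcal A$. By (3.6),
$$\log D_z(K_0e^x,e^y)\le2\log|f(z)|+1.$$

At the other points of the circle, take $x=y=0$, for which $\log D_z(K_0e^x,e^y)\le O(n\log n)$. By (6.2) and the Cauchy–Schwarz inequality, these points contribute an error $O(\sqrt n\log n)$. The result follows from (5.1). ∎

## 7. Proof of Proposition 5.3

We use the following estimate, which is proved in Section 8.

**Lemma 7.1.** *Fix $r>0$ and a sequence $\delta_n\to0$. With high probability, all sets $B\subset[n]^2\setminus\mathcal E$ with $S(B)\le\delta_nn$ satisfy*
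$$\log\operatorname{per}(r^2\mathrm{Id}+S^B)\ge2nU(r)-o(n),$$
*with an error independent of $B$.*

Put $K=W^{1/4}$ and $\tau=W^{1/16}$. Let $\mathcal L=\{(i,j):|\xi_{ij}|>\tau\}$. For large $n$, this set is disjoint from $\mathcal E$, since $\nu$ has compact support.

Let $\mathcal Z$ be the set of integer points of $[-2n^2,2n^2]^{2n}$, so that $|\mathcal Z|\le n^{5n}$ for large $n$. For $t=(x,y)\in\mathcal Z$, define
$$B_t^0=\{(i,j):e^{x_i+y_j+2}<S_{ij}\},\qquad B_t=B_t^0\cup\mathcal L,\qquad F_t(z)=\log D_z(Ke^x,e^y).$$
The set $B_t^0$ is deterministic. Let $\mathbb E_t$ denote expectation conditional on $\mathcal L$ and on the $\xi_{ij}$ with $(i,j)\in B_t$. We do not condition on $\mathcal E$. The remaining variables are then iid, with the law of $\xi$ given $|\xi|\le\tau$. Their mean $m_n$ tends to $0$, and their variance $v_n$ tends to $1$.

**Lemma 7.2.** *With high probability, simultaneously for all $t\in\mathcal Z$,*
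$$\langle F_t\rangle_{\rho^2}\ge\big\langle\log\mathbb E_t|f|^2\big\rangle_{\rho^2}-o(n).$$

*Proof.* We use a convex decomposition as in [GZ]. Let $g_1(s)=\log(1+s^2)$ for $|s|\le1$, and $g_1(s)=\log2+|s|-1$ otherwise. Put $g_2(s)=g_1(s)-\log(1+s^2)$. Both functions are even, convex and $1$-Lipschitz. Summing either one over the singular values defines a convex function of an $n\times n$ matrix, which is $\sqrt n$-Lipschitz for $\|\cdot\|_2$.

Outside $B_t^0$, we have $S_{ij}/(Ke^{x_i+y_j})\le e^2/K$. By (3.5), $F_t(z)$ is therefore a difference of two convex $e\sqrt{n/K}$-Lipschitz functions of the unconditioned variables. So is $\langle F_t\rangle_{\rho^2}$. By Lemma 3.2, each deviates from its conditional mean by more than $s$ with conditional probability at most
$$C\exp\big(-cs^2W^{1/8}/n\big).$$

Integrating this bound gives, for every $z$,
$$\log\mathbb E_t|f(z)|^2\le\log\mathbb E_te^{F_t(z)}\le\mathbb E_tF_t(z)+O(nW^{-1/8}).$$
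Average over the circle, and apply the tail bound to $\langle F_t\rangle_{\rho^2}$ with $s=nW^{-1/32}$. The failure probability $C\exp(-cnW^{1/16})$ permits a union bound over $\mathcal Z$. ∎

**Lemma 7.3.** *Let $A=\mathbb E_tX$. Then*
$$\big\langle\log\mathbb E_t|f|^2\big\rangle_{\rho^2}\ge\log\operatorname{per}\big(|z_0|^2\mathrm{Id}+v_nS^{B_t}\big)-2\rho^{-2}\sqrt n\,\|A\|_2.$$

*Proof.* Conditionally, the entries of $X-A$ are independent and centered, with variances $v_nS^{B_t}_{ij}$. Expand $f(z)$ in these entries. Distinct monomials are orthogonal. Keeping only those whose row set and column set coincide gives
$$\mathbb E_t|f(z)|^2\ge\sum_{T\subset[n]}w_T\,|\det(A_{T,T}-z)|^2,\qquad w_T:=\operatorname{per}\big(v_nS^{B_t}_{T^c,T^c}\big).$$

By Schur's inequality, the moduli of the eigenvalues of $A_{T,T}$ sum to at most $\sqrt n\|A\|_2$. The function $\lambda\mapsto\log\max(|\lambda-z_0|,\rho^2)$ is $\rho^{-2}$-Lipschitz. Hence (3.2) gives
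$$\langle\log|\det(A_{T,T}-z)|\rangle_{\rho^2}\ge|T|\log|z_0|-\rho^{-2}\sqrt n\,\|A\|_2.$$
Apply Jensen's inequality to the convex function $(s_T)\mapsto\log\sum_Tw_Te^{s_T}$. The result follows because $\sum_Tw_T|z_0|^{2|T|}$ is the stated permanent. ∎

*Proof of Proposition 5.3.* Call $t\in\mathcal Z$ *admissible* if $B_t^0\cap\mathcal E=\emptyset$. This has probability $(1-\varepsilon)^{|B_t^0|}$. By a union bound, with high probability every admissible $t$ has $|B_t^0|\le6\varepsilon^{-1}n\log n$, and so $S(B_t^0)=O(n\log n/W)$.

The sum $\sum_{(i,j)\in\mathcal L}S_{ij}|\xi_{ij}|^2$ has mean $o(n)$, so it is $o(n)$ with high probability. Uniformly over admissible $t$, we then have $S(B_t)=o(n)$ and
$$\|\mathbb E_tX\|_2^2\le\tau^2S(B_t^0)+\sum_{(i,j)\in\mathcal L}S_{ij}|\xi_{ij}|^2+|m_n|^2n=o(n).$$
Replacing $v_n$ by $1$ changes the logarithm of the permanent by at most $n|\log v_n|$. Lemmas 7.1–7.3 thus show that, with high probability,
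$$\langle F_t\rangle_{\rho^2}\ge2nU(z_0)-o(n)\qquad\text{for all admissible }t.$$

Let $(x,y)\in\mathcal A$. Rounding every coordinate down produces an admissible $t$ and can only decrease $D_z$. Hence some $z$ with $|z-z_0|=\rho^2$ satisfies
$$\log D_z(Ke^x,e^y)\ge2nU(z_0)-o(n).$$
At this point, (3.3) gives $\log|f_{IJ}(z)|^2\le\bar h_{IJ}+2\rho n$ for every $I,J$. Substitute this into the definition of $D_z$ and minimize over $(x,y)$. ∎

## 8. Circulations and Permanents

View $S$ as a weighted bipartite graph on the $n$ rows and $n$ columns. A *cut* is a pair $(R,Q)$ consisting of a set of rows and a set of columns. Put
$$u(R,Q)=S(R\times Q^c),\qquad d(R,Q)=S(R^c\times Q),$$
and call $u+d$ the *weight* of the cut. Double stochasticity gives $u-d=|R|-|Q|$.

Let $b=\sqrt{n/W}\ge1$. The hypothesis $W^3/n\to\infty$ says that
$$n/W^2=o(b),\qquad b=o(W).\tag{8.1}$$

The next lemma follows Karger's method of sampling and counting cuts [K].

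**Lemma 8.1.** *There is $\delta=o(1)$ such that, with high probability, every cut satisfies*
$$u\le\tfrac2\varepsilon\,S\big(\mathcal E\cap(R\times Q^c)\big)\qquad\text{or}\qquad u\le\delta\max(d,b).$$

*Proof.* The variable $W\cdot S(\mathcal E\cap(R\times Q^c))$ is a sum of independent $[0,1]$-valued variables with mean $\varepsilon uW$. By Chernoff's inequality, the first alternative fails with probability at most $e^{-\varepsilon uW/8}$.

By Lemma B.1, at most $\exp(C(n/W+k\log n))$ cuts have weight at most $k$. Take a union bound over integers $k\ge1$ and over the cuts of weight at most $k$ with $uW\ge C'(n/W+k\log n)$, where $C'$ is a large constant. With high probability, every cut that fails the first alternative satisfies
$$u\le C'\Big(\frac n{W^2}+\frac{(1+u+d)\log n}W\Big).$$
By (8.1) and $\log n=o(W)$, this implies the second alternative. ∎

**Lemma 8.2.** *On the event of Lemma 8.1, the following holds for every $B$ disjoint from $\mathcal E$. There are a matrix $M$ and $q\in[0,1]^n$ such that*
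$$0\le M\le(1+\tfrac2\varepsilon)S^B,\qquad\sum_jM_{ij}=\sum_jM_{ji}=q_i\quad(i\in[n]),\tag{8.2}$$
*and, with an error independent of $B$,*
$$\sum_{i,j}\min(M_{ij},S_{ij})\ge n-S(B)-o(n).$$

*Proof.* Maximize the last sum subject to (8.2). This is a feasible and bounded linear program. By duality, its value is $\inf_{x,y\in\mathbb R^n}\Phi(x,y)$, where $g_{ij}=y_j-x_i$ and
$$\Phi(x,y)=\sum_i(x_i-y_i)^++\sum_{i,j}\ \max_{0\le s\le(1+2/\varepsilon)S^B_{ij}}\big(\min(s,S_{ij})+sg_{ij}\big).$$

Outside $B$, the choices $s=0$, $s=S_{ij}$ and $s=(1+2/\varepsilon)S_{ij}$ show that the maximum is at least
$$S_{ij}\big(1+g_{ij}+(g_{ij}^--1)^++\tfrac2\varepsilon g_{ij}^+\big).$$
On $B$ the maximum is zero, which is at least $S_{ij}(g_{ij}+(g_{ij}^--1)^+-g_{ij}^+)$. Since $\sum_{i,j}S_{ij}g_{ij}=\sum_i(y_i-x_i)$ and $B\cap\mathcal E=\emptyset$, we get
$$\Phi\ge n-S(B)+\sum_{i,j}S_{ij}(g_{ij}^--1)^+-H,\tag{8.3}$$
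where
$$H=\sum_{i,j}S_{ij}g_{ij}^+-\frac2\varepsilon\sum_{(i,j)\in\mathcal E}S_{ij}g_{ij}^+-\sum_i(y_i-x_i)^+.$$

Consider the nested cuts $R_s=\{i:x_i\le s\}$, $Q_s=\{j:y_j\le s\}$, with masses $u_s$ and $d_s$. Then $H=\int_{\mathbb R}H_s\,ds$, where
$$H_s=u_s-\tfrac2\varepsilon S\big(\mathcal E\cap(R_s\times Q_s^c)\big)-|R_s\setminus Q_s|.$$
We always have $H_s\le d_s$, because $u_s-d_s=|R_s|-|Q_s|$. If $H_s>0$, then Lemma 8.1 gives $u_s\le\delta\max(d_s,b)$. In that case either $H_s\le\delta d_s$, or $d_s<b$ and the cut has weight at most $2b$.

Define $\chi(s)=1$ if the cut at level $s$ has weight at most $2b$, and $\chi(s)=\delta$ otherwise. We have shown that $H_s\le\chi(s)d_s$. Since $\chi\le1$,
$$H\le\sum_{i,j:\,y_j<x_i}S_{ij}\int_{y_j}^{x_i}\chi(s)\,ds\le\sum_{i,j:\,y_j<x_i}S_{ij}\Big((g_{ij}^--1)^++\sup_{[y_j,x_i)}\chi\Big).$$
The supremum is $\delta$ unless $(i,j)$ crosses one of the nested cuts of weight at most $2b$. By Lemma B.2, those edges have total mass at most $30bn/W$. Inserting this in (8.3) gives
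$$\Phi\ge n-S(B)-\delta n-30bn/W,$$
and (8.1) completes the proof. ∎

*Proof of Lemma 7.1.* For $r\ge1$, the diagonal term gives $\operatorname{per}(r^2\mathrm{Id}+S^B)\ge r^{2n}$, as required.

Let $r<1$ and $c=1-r^2$. Take $M$ and $q$ from Lemma 8.2. Delete the diagonal of $M$ and lower $q$ accordingly. This preserves (8.2) and removes mass $O(n/W)$. Since $\sum M_{ij}\le n$ and $\sum\min(M_{ij},S_{ij})=n-o(n)$,
$$\sum_i(1-q_i)=o(n),\qquad\sum_{i,j}M_{ij}\log\frac{M_{ij}}{S_{ij}}\le(1+\tfrac2\varepsilon)\sum_{i,j}(M_{ij}-S_{ij})^+=o(n).$$

Apply Lemma 3.4 with $P=cM+\operatorname{diag}(1-cq_i)$. Because $(1-p)\log(1-p)\ge-p$, the off-diagonal terms contribute at least $-n(c\log c+c)-o(n)$. The $i$-th diagonal term is at least $\psi(q_i)$, where
$$\psi(q)=(1-cq)\log\frac{r^2}{1-cq}+cq\log(cq).$$
This function is continuous on $[0,1]$, and $\psi(1)=c\log c$. The diagonal therefore contributes at least $nc\log c-o(n)$. The total is $-cn-o(n)=2nU(r)-o(n)$. ∎

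## Appendix A. Proof of Proposition 5.4

Let $\eta=W^{-1/4}$ and $E(z)=\det(\eta^2+(X-z)(X-z)^*)$. We first show that, uniformly in $z$,
$$\mathbb EE(z)\le e^{2nU(z)+o(n)}.\tag{A.1}$$
Use (3.5) and expand each minor into orthogonal monomials in the entries of $X$. This gives
$$\mathbb EE(z)=\sum_{T\subset[n]}\ \sum_{\substack{R,Q\subset T^c\\|R|=|Q|}}\eta^{2k}|z|^{2|T|}\operatorname{per}S_{R,Q},\qquad k=n-|T|-|R|.\tag{A.2}$$

Fix $\delta\in(0,1)$, and let $c=S\mathbf 1_Q\in[0,1]^n$, so that $\sum_ic_i=|R|$. Row $i$ of $WS_{R,Q}$ is a convex combination of $0/1$ vectors with at most $\lceil Wc_i\rceil$ ones. Multilinearity, Lemma 3.3 and Stirling's formula give, for large $n$,
$$\operatorname{per}S_{R,Q}\le\prod_{i\in R}\frac{c_i+\delta}e=\prod_{i=1}^ne^{-c_i}\prod_{i\in R}(c_i+\delta).$$

As $\|S\|_2^2\le n/W$, at most $n/(\delta^4W)$ singular values of $S$ exceed $\delta^2$. Thus every $S\mathbf 1_Q$ lies within $\delta^2\sqrt n$ of the ball of radius $\sqrt n$ in a fixed subspace of dimension $o(n)$. Take a $\delta^2\sqrt n$-net of that ball and project it onto $[0,1]^n$. We obtain a set $\mathcal N$ of size $e^{o(n)}$ such that each $c$ has some $\hat c\in\mathcal N$ with $\sum_i|c_i-\hat c_i|\le2\delta^2n$. Consequently,
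$$\operatorname{per}S_{R,Q}\le e^{4\delta n}\sum_{\hat c\in\mathcal N}\ \prod_{i=1}^ne^{-\hat c_i}\prod_{i\in R}(\hat c_i+\delta).$$

Given $T$ and $R$, there are at most $\binom nk\le\eta^{-k}(1+\eta)^n$ choices of $Q$. Summing in (A.2) and using (3.1), we find
$$\mathbb EE(z)\le e^{4\delta n+o(n)}\max_{\hat c\in\mathcal N}\prod_{i=1}^n\big(|z|^2+\eta+\delta+\hat c_i\big)e^{-\hat c_i}\le e^{2nU(z)+5\delta n+o(n)}.$$
The last step uses that $s\mapsto2U(\sqrt s)$ is $1$-Lipschitz. Since $\delta$ is arbitrary, (A.1) follows.

The point $x_i=0$, $y_j=-\log W$ belongs to $\mathcal A$. So (5.1) gives $\Psi(W^{1/2},\bar h)\le\langle\log E\rangle_\rho$. By Jensen's inequality,
$$\langle\log E\rangle_\rho\le2n\langle U\rangle_\rho+\log\langle Ee^{-2nU}\rangle_\rho.$$
With high probability the last term is at most $o(n)$, by (A.1) and Markov's inequality. Finally, $\langle U\rangle_\rho\le U(z_0)+\rho$. ∎

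## Appendix B. Useful Lemmas on Cuts

The bipartite graph of Section 8 has $2n$ vertices of weighted degree one, and every edge has mass at most $1/W$. We identify a cut with its set of vertices. The first proof adapts the random 2-out contraction of Ghaffari, Nowicki and Thorup [GNT].

**Lemma B.1.** *For every integer $k\ge1$, the number of cuts of weight at most $k$ is at most $2^{1+80n/W}(4n+1)^{16k}$.*

*Proof.* Let each vertex choose two neighbors independently, with probabilities given by $S$. Let $\Gamma$ be the resulting multigraph, which has $4n$ edges.

Explore the set reachable from a given vertex by revealing outgoing choices one at a time. If this set has exactly $s$ vertices, then $s+1$ of the $2s$ choices hit a vertex already found. This has probability at most $4^s(s/W)^{s+1}$. The sum over $s\le W/8$ is at most $\sum_s s2^{-s}/W=2/W$.

Hence the expected number of vertices in components of size at most $W/8$ is at most $4n/W$. There are at most $16n/W$ larger components. The expected number of components of $\Gamma$ is therefore at most $20n/W$.

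A fixed cut of weight at most $k$ is crossed by at most $4k$ edges of $\Gamma$ in expectation. By Markov's inequality, with probability at least $1/2$, the graph $\Gamma$ has at most $80n/W$ components and at most $16k$ of its edges cross this cut.

Given $\Gamma$, a cut is determined by its crossing edges and one bit for each component. So for each realization of $\Gamma$, the event above holds for at most $2^{80n/W}(4n+1)^{16k}$ cuts. Taking expectations proves the claim. ∎

**Lemma B.2.** *Consider a nested family of cuts, each of weight at most $w$. The edges crossing at least one of them have total mass at most $15wn/W$.*

*Proof.* Group the cuts by the value of $\lfloor(|R|+|Q|)/W\rfloor$. There are at most $3n/W$ groups. Within one group, let $Z$ be the set of vertices that belong to the largest cut but not to the smallest. Then $|Z|\le W$.

The edges leaving $Z$ have mass at most $2w$, and those inside $Z$ have mass at most $|Z|^2/(4W)$. Summing degrees gives $|Z|\le2w+|Z|/2$, so $|Z|\le4w$. An edge crossing a cut in the group either crosses the smallest cut or meets $Z$. Such edges have mass at most $5w$. Summing over the groups finishes the proof. ∎
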